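\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{ex}[teo]{Example}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\wedge}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Lie}{\mathcal L}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Existence of locally conformal calibrated $G_2$-structures]{Existence of locally conformal calibrated $G_2$-structures on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $G_2$-structure on a compact connected 7-manifold is homotopic to a locally conformal calibrated one, that is, to a $G_2$-structure $\f$ with $d\f=-\theta\W\f$. The Lee form $\theta$ can be any closed non-exact 1-form, and the twisted cohomology class of $\f$ can be prescribed as well. In particular, such a structure with nowhere vanishing Lee form exists if and only if the manifold is spin and fibers over $S^1$. We also show that the manifolds carrying one with $\Lie_{\theta^\#}\f=0$ are exactly the mapping tori of finite order automorphisms of coupled $\SU(3)$-manifolds.
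\end{abstract}

\maketitle

\section{Introduction}

Given four covectors $f=(f^1,\dots,f^4)$, put
$$
\omega_1(f)=f^{12}+f^{34},\qquad \omega_2(f)=f^{13}-f^{24},\qquad \omega_3(f)=-f^{14}-f^{23}.
$$
A 3-form on a seven-dimensional vector space is {\em positive} if it equals
\begin{equation}\label{g2}
\sum_{i=1}^3 e^i\W\omega_i(f)+e^{123}
\end{equation}
in some coframe $(e^1,e^2,e^3,f^1,\dots,f^4)$. A $G_2$-structure on a 7-manifold $M$ is a 3-form $\f$ which is positive at every point, and it determines a metric $g_\f$ making these coframes orthonormal. Such a form exists exactly when $M$ is spin \cite{Gray}, a term which for us includes orientability. The structure is {\em locally conformal calibrated} if
$$
d_\theta\f:=d\f+\theta\W\f=0
$$
for a closed 1-form $\theta$, its {\em Lee form}. It then has a class in the cohomology $H^3_\theta(M)$ of $d_\theta$. If $\theta$ is exact, $\f$ is just a conformal multiple of a closed $G_2$-structure, so we are concerned with non-exact Lee forms.

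The known descriptions of compact manifolds of this type require extra hypotheses. Ivanov, Parton and Piccinni \cite{IPP} identified the locally conformal parallel ones with mapping tori of nearly K\"ahler manifolds. Fern\'andez, Fino and Raffero \cite[Theorem 6.4]{FFR} assumed that $\theta$ has no zeros and that its dual vector field satisfies $\Lie_{\theta^\#}\f=0$. They concluded that $M$ fibers over $S^1$ with a coupled $\SU(3)$-structure on each fiber, and that $M$ carries a locally conformal calibrated structure whose Lee form has integral periods. Bazzoni and Raffero \cite[Question 1]{BR} asked what can be said about structures {\em of the first kind}, those preserved by some vector field $X$ with $\theta(X)\neq0$. The compact examples in these papers are special mapping tori and quotients of Lie groups.

In locally conformal symplectic geometry the existence problem is solved. Eliashberg and Murphy \cite{EMu} constructed such structures on compact almost symplectic manifolds with $b_1>0$, and Bertelson and Meigniez \cite{BM} realized every nonzero Lee class. Both works rest on the overtwisted contact structures of \cite{BEM}. In $G_2$-geometry, $h$-principles are known for coclosed $G_2$-structures \cite{CN}, for closed definite 3-forms in dimension six \cite{Don,May}, and for closed split $G_2$-structures \cite{May}. Their proofs do not apply to positive 3-forms on compact manifolds. In particular, positivity is a convex condition in each principal direction, so it is not ample.

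It is therefore natural to ask which compact 7-manifolds are locally conformal calibrated when no symmetry is assumed, and which Lee forms occur. Our main result, Theorem \ref{main}, gives the complete answer: {\em if $M$ is compact and connected, $\theta$ is any closed non-exact 1-form and $\mathfrak c$ is any class in $H^3_\theta(M)$, then every $G_2$-structure on $M$ is homotopic to a $d_\theta$-closed $G_2$-structure in the class $\mathfrak c$.}

In Section \ref{model} we construct a local modification which makes a $d_\theta$-closed 3-form positive near a submanifold $\R^3\times S^1$ on which $\theta$ is not exact. It starts from the tautological 2-form on a bundle of self-dual forms, as in \cite{BS}, in an adiabatic limit akin to that of \cite{DonAd}, and it resembles the Lutz twist of contact topology \cite{Lutz}. In Section \ref{holes} we confine the failure of positivity to finitely many holes foliated by coassociative submanifolds, and in Section \ref{existence} we fill them. The plan of reducing to model holes is borrowed from \cite{BEM}, but no result of contact or symplectic topology is used.

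In the last section we return to \cite[Theorem 6.4]{FFR}. Theorem \ref{char} removes the hypothesis $\Lie_{\theta^\#}\f=0$ from its second conclusion and characterizes the manifolds topologically. Theorem \ref{first} sharpens its first conclusion to an equivalence and extends it to all structures of the first kind. What remains open is stated in Remark \ref{open}.

\section{Preliminaries}

Positivity is an open condition, and homotopies of $G_2$-structures are understood to be through positive forms. Estimates on forms refer to the $C^0$ norm. We need two facts from linear algebra.

\smallskip
(A) \cite[\S2.1]{Don} A 3-form $\rho$ on an oriented six-dimensional space is {\em definite} if $i_v\rho$ has rank four for all $v\neq0$. Equivalently, $\rho$ is the real part of a nonzero $(3,0)$-form for a complex structure $J_\rho$ inducing the orientation. This structure depends smoothly on $\rho$. The form $dt\W\omega+\rho$ on $\R\oplus\R^6$ is positive if and only if $\rho$ is definite and, for one of the two orientations, $\omega$ {\em tames} $J_\rho$, that is, $\omega(v,J_\rho v)>0$ for $v\ne0$.

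\smallskip
(B) \cite[Chapter IV]{HL} A 4-plane $H$ on which a positive form vanishes is called {\em coassociative}. It has a natural orientation, and each oriented orthonormal coframe $f$ of $H$ extends uniquely to a coframe as in \eqref{g2} with $H=\{e^1=e^2=e^3=0\}$. The coassociative planes containing a given nonzero vector form a connected set, namely $\SU(3)/\mathrm{SO}(3)$.

\smallskip
For any function $F$ we have
\begin{equation}\label{gauge}
e^Fd_\theta\alpha=d_{\theta-dF}(e^F\alpha).
\end{equation}
Thus we may replace $\theta$ by $\theta-dF$ whenever convenient, provided we multiply all the other forms by $e^F$.

We use the following two theorems of the theory of the $h$-principle.

\begin{teo}[{\cite[Theorems 3.1.1 and 18.4.1]{EM}}]\label{gromov}
Consider the bundle of 1-jets of sections of a vector bundle over a manifold.
\begin{enumerate}
\item Let $P$ be a polyhedron of positive codimension. Any section of the jet bundle can be approximated as closely as desired by the jet of a genuine section, on a neighborhood of the image of $P$ under a suitable ambient isotopy.
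\item Let $\mathcal R$ be an open subset of the jet bundle which is {\em ample}: each component of its intersection with a principal subspace has the whole subspace as convex hull. Then any section of $\mathcal R$ which is a genuine jet near a polyhedron is homotopic in $\mathcal R$, relative to a neighborhood of that polyhedron, to the jet of a genuine section.
\end{enumerate}
\end{teo}

Here a principal subspace consists of the jets with given value and given derivatives along a hyperplane. We also need a Poincar\'e lemma.

\begin{lemma}\label{poincare}
Let $S$ be a compact submanifold, possibly with boundary, of a Riemannian manifold, and let $S_\delta$ be the union of its normal discs of small radius $\delta$. Let $\alpha$ be a $d_\theta$-closed form on $S_\delta$ whose pullback to $S$ vanishes. If $I$ is the homotopy operator of the radial retraction $\pi\colon S_\delta\to S$, then $\gamma=e^{-I\theta}I(e^{I\theta}\alpha)$ satisfies
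$$
d_\theta\gamma=\alpha,\qquad |\gamma|\le c\,\delta\sup|\alpha|,
$$
where $c$ depends only on the dimension.
\end{lemma}

\begin{proof}
We have $\theta-dI\theta=\pi^*(\theta|_S)$, and the wedge product with this form anticommutes with $I$. The identity follows from the usual homotopy formula and \eqref{gauge}. The estimate holds because $I$ integrates along segments of length at most $\delta$.
\end{proof}

Our $G_2$-structures will be perturbations of forms on the boundary of the positive set.

\begin{defin}
A {\em degenerate $G_2$-form} is a pair $(\tau,E)$ of a 3-form and an oriented 3-plane such that, in some coframe, $\tau=\sum e^i\W\omega_i(f)$ and $E=\{f=0\}$ is oriented by $e^{123}$.
\end{defin}

\begin{lemma}\label{degenerate}
Let $\tau$ be a 3-form on a seven-dimensional space $T$ and let $E\subset T$ be a 3-plane.
\begin{enumerate}
\item Suppose that $i_vi_{v'}\tau=0$ for $v,v'\in E$, and that $i_v\tau\W i_v\tau\ne0$ for nonzero $v\in E$. Then $(\tau,E)$ is a degenerate $G_2$-form for exactly one orientation of $E$, which varies continuously with $(\tau,E)$.
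\item If $(\tau,E)$ is a degenerate $G_2$-form and $\kappa$ is a 3-form with $\kappa|_E>0$, then $\tau+\e\kappa$ is positive for all small $\e>0$, uniformly in compact families.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The forms $i_v\tau$, $v\in E$, make up a three-dimensional subspace of $\Lambda^2(T/E)^*$ on which the wedge product is definite. This is the space of self-dual forms for a unique orientation and conformal structure on $T/E$. In an oriented conformal coframe $f$ we get $\tau=\sum e^i\W\omega_i(f)+\gamma$ with $\gamma\in\Lambda^3(T/E)^*$. Since $\gamma$ is divisible by $\omega_1(f)$, it can be absorbed into $e^1$. The coframe $f$ determines the restrictions $e^i|_E$, and the possible $f$ form a connected set. Hence the orientation is well defined and continuous.

(2) Put $\tilde e^i=\e^{1/3}e^i$ and $\tilde f^j=\e^{-1/6}f^j$. If $\kappa|_E=a\,e^{123}$, then
$$
\tau+\e\kappa=\sum\tilde e^i\W\omega_i(\tilde f)+a\,\tilde e^{123}+O(\e^{1/2})
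$$
in the new coframe. The same rescaling, with $a$ in place of $\e$, turns the leading term into \eqref{g2}. Adapted coframes can be chosen locally continuously, which gives the uniformity.
\end{proof}

\section{The local model}\label{model}

Let $V$ be a nowhere vanishing vector field on a 5-manifold $W$. A {\em transverse metric} is a positive semidefinite symmetric tensor $g$ with kernel $\R V$. Given a 1-form $\vartheta$, the tensor
$$
S=\tfrac12\bigl(\Lie_Vg+\vartheta(V)g\bigr)
$$
descends to $TW/\R V$. We call $g$ {\em $\vartheta$-expanding} if the eigenvalues $\lambda_1,\dots,\lambda_4$ of $S$ with respect to $g$ satisfy $\lambda_i+\lambda_j>0$ for $i\neq j$. Note that one eigenvalue is allowed to be negative.

\begin{lemma}\label{twistor}
Let $g=\sum_{j=1}^4f^j\otimes f^j$ be $\vartheta$-expanding. On $W\times S^2$ consider the 2-form $\Theta=\sum n_i\,\omega_i(f)$, where $n\in S^2\subset\R^3$, and the distribution $E=\R V\oplus TS^2$. Then $(d\Theta+\vartheta\W\Theta,E)$ is a degenerate $G_2$-form at every point, for one orientation of $E$.
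\end{lemma}

\begin{proof}
Write $\tau=d\Theta+\vartheta\W\Theta$ and $\omega_\xi=\sum\xi_i\omega_i(f)$. Let $A$ be the endomorphism $f^j\mapsto\Lie_Vf^j+\frac12\vartheta(V)f^j$ of the annihilator of $V$, acting on 2-forms as a derivation. Its symmetric part is $S$. For $\xi\in T_nS^2$ we have
$$
i_\xi\tau=\omega_\xi,\qquad i_V\tau=A\omega_n,
$$
and both forms annihilate $E$.

The skew part of $A$ sends $\omega_n$ to some $\omega_{\xi'}$ with $\xi'\perp n$, while the trace-free part $S_0$ of $S$ sends it to an anti-self-dual form. Thus
$$
i_{V+\xi}\tau=\tfrac12(\tr S)\,\omega_n+\omega_{\xi+\xi'}+S_0\omega_n .
$$
The eigenvalues of $S_0$ on 2-forms are $\frac12\bigl((\lambda_i+\lambda_j)-(\lambda_k+\lambda_l)\bigr)$, with $i,j,k,l$ distinct. By hypothesis they are smaller than $\frac12\tr S$ in absolute value. So the self-dual part of $i_{V+\xi}\tau$ is longer than its anti-self-dual part, and its square is nonzero. Lemma \ref{degenerate}(1) now applies.
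\end{proof}

For the rest of this section, let $C=\R^3\times S^1$ with coordinates $y=(z,s)$, where $S^1=\R/\ell\Z$ for some $\ell>0$, and let $\theta=ds$. Fix any coframe $f$ on $C$ and any smooth function $a$ on $[0,\infty)\times C$ such that $1-a$ has compact support in $(\frac12,1)\times C$. No sign condition is imposed on $a$. We regard $a$ as the function $a(|p|,y)$ of $(p,y)\in\R^3\times C$. Let $\sigma$ be the pullback of the area form of $S^2$ by $p\mapsto p/|p|$, and put
$$
\Theta_0=\sum p_i\,\omega_i(f),\qquad q_0=\int_0^{|p|}a(\varrho,y)\,\varrho^2\,d\varrho,
$$
$$
\beta_\e=\Theta_0+\e\,q_0\sigma,\qquad \f_\e=d_\theta\beta_\e+\e(1-a)\,dp_{123}.
$$
These forms are smooth, since $q_0=|p|^3/3$ near $p=0$. On the fibers $\R^3\times\{y\}$ the form $d_\theta\beta_\e$ restricts to $\e a\,dp_{123}$, which has the wrong sign where $a<0$. The form $\f_\e$ corrects the sign, but it need not be $d_\theta$-closed.

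Writing $p=e^tn$, we identify $\{p\ne0\}$ with $W\times S^2$, where $W=\R\times C$. Then $\Theta_0$ is the form of Lemma \ref{twistor} for $V=\partial_t$ and the coframe $e^{t/2}f$, whose metric $g_0=e^t\sum f^j\otimes f^j$ is $\theta$-expanding. The difficulty is that $q_0$ need not increase along $\partial_t$. We change the vector field so that the offending orbits come from a repelling torus on which $\theta(V)<0$.

\begin{lemma}\label{plug}
On $W$ there are a nowhere vanishing vector field $V$, a transverse metric $g$ and a function $q$ such that
\begin{enumerate}
\item $g$ is $\theta$-expanding and $V(q)+\theta(V)q>0$;
\item $(V,g,q)=(\partial_t,g_0,q_0)$ outside a compact subset of $\{t\le\frac12\}$;
\item $V$ is homotopic to $\partial_t$ through nowhere vanishing fields equal to $\partial_t$ outside that compact set.
\end{enumerate}
\end{lemma}

\begin{proof}
{\em Step 1: a function on $\R^4$.} Let $D(z)$ be the distance from $z$ to the circle $\{z_1^2+z_2^2=4,\ z_3=0\}$. After a similarity in the variable $z$, we may assume that $a=1$ wherever $D\geq\frac12$. Take cut-off functions $\zeta_1(z)$, supported in $\{D<2\}$ and equal to 1 on $\{D\le\frac32\}$, and $\zeta_2(t)$, equal to 0 for $t\le-2$ and to 1 for $t\geq-\frac32$. Define
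$$
h(t,z)=\zeta_1\zeta_2\,(t^2+D^2-1)+(1-\zeta_1\zeta_2)(1+e^t).
$$
Then $\partial_th>0$ outside the compact set $P=[-2,0]\times\supp\zeta_1$, and $h=t^2+D^2-1$ near $\{h\le0\}$. Hence the critical set of $h$ is the union of the circle $\Sigma=\{t=D=0\}$ and a compact set $Z\subset\{h>0\}$. Along $\Sigma$ the Hessian of $h$ has eigenvalues $0,2,2,2$.

{\em Step 2: the vector field.} Let $P'\subset\{-3<t<\frac14\}$ be a compact neighborhood of $P$. Let $v$ be a pointwise convex combination of $\nabla h$ and $\partial_t$, equal to $\nabla h$ near $P$ and to $\partial_t$ outside $P'$. Then $v(h)>0$ away from $\Sigma\cup Z$. Choose a function $m(t,z)$ supported in $P'$ such that $mh\geq0$ everywhere, $m=-1$ on $\Sigma$, and both $m$ and $2\operatorname{Hess}h+m\,\mathrm{Id}$ are positive on $Z$. The field
$$
V=v+m\,\partial_s
$$
has no zeros, and $\theta(V)=m$.

To prove (3), let $Y$ be the field $z_1\partial_{z_2}-z_2\partial_{z_1}$, cut off in a small neighborhood of $\Sigma$. Then $Y(h)=0$, so $V+uY$ has no zeros for $0\le u\le1$. The field $v+Y$ vanishes only on $Z$, where $m>0$. Therefore $V+Y$ takes values in $\R^5\setminus\R_{\le0}\partial_s$. This set deformation retracts to the point $\partial_t$, which gives a homotopy supported in $P'\times S^1$.

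{\em Step 3: the inequalities.} Let $G=dt^2+dz^2+ds^2$, and let $\bar g=G-|V|^{-2}V^\flat\otimes V^\flat$ be the induced transverse metric. Over a critical point of $h$ we have $V=m\partial_s$, so $V^\flat$ vanishes on the complement $T\R^4$ of $V$. On this complement,
$$
\Lie_V\bar g+m\bar g=2\operatorname{Hess}h+m\,\mathrm{Id}.
$$
This is positive definite over $Z$ and has eigenvalues $-1,3,3,3$ over $\Sigma$. Thus $\bar g$ is $\theta$-expanding near $(\Sigma\cup Z)\times S^1$.

For constants $c,k>0$, passing to $g'=c\,e^{kh}\bar g$ adds $\frac k2v(h)$ to each eigenvalue of $S$. By compactness, we can fix $k$ so that $g'$ is $\theta$-expanding on $P'\times S^1$. Outside this set, $V=\partial_t$ and $\partial_tg'$ is positive definite on $TC$.

Next let $q'=F(h)$, where $F$ is any smooth function with $F'>0$ and $F(0)=0$. Then
$$
V(q')+\theta(V)q'=F'(h)\,v(h)+mF(h)>0,
$$
because both terms are nonnegative and the second is positive on $\Sigma\cup Z$.

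{\em Step 4: gluing.} Let $\chi_1(z)$ be a compactly supported cut-off function equal to 1 near the projection of $P'$, and put $R=\supp\chi_1\times S^1$. We choose $c$ and $F$ so that
\begin{equation}\label{top}
g'<g_0\ \text{ on }TC,\qquad q'<q_0,\qquad\text{over }[\tfrac14,\tfrac12]\times R.
\end{equation}
The first inequality holds for small $c$. For the second, note that on this compact set $h\geq0$ implies $D>\frac12$, and hence $q_0>0$. So there is $\delta>0$ such that $q_0>\delta$ at its points with $h\geq-\delta$. It suffices to take $F<\delta$ everywhere, with $F(-\delta)$ less than the minimum of $q_0$ on this set.

As $t\to-\infty$, both $g_0$ and $q_0$ tend to zero uniformly on $R$, whereas $h\geq1$. Hence there is $T>3$ such that the inequalities \eqref{top} are reversed over $(-\infty,-T]\times R$. Let $\chi_2(t)$ be supported in $[-T-1,\frac12]$, equal to 1 on $[-T,\frac14]$, and monotone on the two remaining intervals. With $\chi=\chi_1\chi_2$, set
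$$
g=(1-\chi)g_0+\chi g',\qquad q=(1-\chi)q_0+\chi q'.
$$
Then (2) holds. Near $P'\times S^1$ we have $\chi=1$, and (1) follows from Step 3. Elsewhere $V=\partial_t$ and $a=1$, so $\partial_tq_0>0$ and $\partial_tq'>0$. Since $\chi_1\chi_2'(q'-q_0)\geq0$, we obtain
$$
\partial_tq=(1-\chi)\partial_tq_0+\chi\,\partial_tq'+\chi_1\chi_2'\,(q'-q_0)>0.
$$
The same computation shows that $\partial_tg$ is positive definite on $TC$.
\end{proof}

\begin{prop}\label{fill}
There is a compact set $Q\subset\{0<|p|<2\}\times C$, containing $\supp(1-a)$, with the following property. For all small $\e>0$ there are a 2-form $\tilde\beta_\e$, equal to $\beta_\e$ outside $Q$, and a path of 3-forms from $\f_\e$ to $d_\theta\tilde\beta_\e$ which is constant outside $Q$ and consists of positive forms on $Q$.
\end{prop}

\begin{proof}
Take $(V,g,q)$ from Lemma \ref{plug}, and let $V_u$, $0\le u\le1$, be the homotopy from $\partial_t$ to $V$. Choose transverse metrics $g_u$ for $V_u$ joining $g_0$ to $g$. By homotopy lifting, $e^{t/2}f$ extends to a family $f_u$ of $g_u$-orthonormal coframes of $TW/\R V_u$. We take all these families smooth in $u$, and constant outside a compact subset of $\{t<\log2\}$. Put
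$$
\Theta_u=\sum n_i\,\omega_i(f_u),\qquad E_u=\R V_u\oplus TS^2,\qquad \tilde\beta_\e=\Theta_1+\e\,q\sigma .
$$
Choose 1-forms $\eta_u$ on $W$ with $\eta_u(V_u)=1$, and orient $E_u$ by $\eta_u\W\sigma$. The forms
$$
\kappa_0=d_\theta(q_0\sigma)+(1-a)\,dp_{123},\qquad\kappa_1=d_\theta(q\sigma)
$$
restrict to $dp_{123}$ on $E_0$ and to $(V(q)+\theta(V)q)\,\eta_1\W\sigma$ on $E_1$, respectively. Both restrictions are positive.

For functions $k_u\geq0$ on $W$, let
$$
\vartheta_u=\theta+k_u\eta_u,\qquad \tau_u=d\Theta_u+\vartheta_u\W\Theta_u,\qquad\kappa_u=(1-u)\kappa_0+u\kappa_1+k_u\,\eta_u\W\sigma .
$$
We want $g_u$ to be $\vartheta_u$-expanding and $\kappa_u|_{E_u}>0$. These conditions are open, they persist when $k_u$ increases, and they hold when $k_u$ is large. For $k_u=0$ they fail only on a compact subset of $(0,1)\times\{t<\log2\}$. So we can achieve them with $k$ compactly supported in that open set.

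By Lemma \ref{twistor}, $(\tau_u,E_u)$ is a degenerate $G_2$-form. Its orientation is the one we chose, since this is true for $u=0$ and both vary continuously. Let $Q$ be a compact set containing $\supp(1-a)$, outside which $q=q_0$, $k_u=0$ and all the families are constant. By Lemma \ref{degenerate}(2), $\tau_u+\e\kappa_u$ is positive on $Q$ for all $u$ when $\e$ is small. This is the required path.
\end{proof}

\section{Reduction to coassociative holes}\label{holes}

Let $M$ be a compact connected 7-manifold without boundary. Fix a closed 1-form $\theta$, a class $\mathfrak c\in H^3_\theta(M)$ and a $G_2$-structure $\f_0$.

\begin{defin}
A pair of 3-forms $(\psi,\f)$ is {\em admissible} if $\psi$ is a $d_\theta$-closed representative of $\mathfrak c$ and $\f$ is a $G_2$-structure homotopic to $\f_0$. A {\em hole of type $C$} for this pair is an open subset of $M$ identified with $B\times C$, where $B\subset\R^3$ is an open ball with coordinates $x$ and $C$ is a 4-manifold, such that
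\begin{enumerate}
\item the slices $\{x\}\times C$ are coassociative for $\f$;
\item $\f-\psi=b\,dx_{123}$ on $B\times C$, for a function $b$ with compact support.
\end{enumerate}
\end{defin}

Our goal is an admissible pair with $\psi=\f$. The first reduction holds for any $\theta$.

\begin{prop}\label{reduction}
There is an admissible pair with $\psi=\f$ outside finitely many disjoint holes of type $\R^4$.
\end{prop}

\begin{proof}
{\em Step 1: reduction to cubes.} Choose $\psi_0\in\mathfrak c$. The bundle map $j^1\beta\mapsto d_\theta\beta$ from 1-jets of 2-forms to 3-forms is surjective, so $\f_0-\psi_0$ lifts to a section of the jet bundle. By Theorem \ref{gromov}(1), there is $\psi=\psi_0+d_\theta\beta$ which is arbitrarily close to $\f_0$ near the 6-skeleton of a triangulation. Interpolating between $\psi$ and $\f_0$, we get an admissible pair with $\psi=\f$ near the skeleton.

Thus $\f-\psi$ is supported in the interiors of finitely many disjoint embedded cubes. By \eqref{gauge} we may assume $\theta=0$ on them. We work in one cube, with coordinates $(t,z_1,\dots,z_6)$, and all changes will be supported in its interior.

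{\em Step 2: making $\psi$ definite on the levels of $t$.} Consider the open condition on $j^1\beta$ that $\psi+d\beta$ restrict to a definite form on the levels. It is ample, as in \cite{May}; we recall the reason. In the principal direction $dt$ the restriction does not change. In any other direction $\xi$, it ranges over the forms $\xi\W\alpha+\tau$, with $\tau\in\Lambda^3(\R^5)^*$ fixed and $\alpha\in\Lambda^2(\R^5)^*$ arbitrary. If one of these is definite, then $\tau=\xi'\W\varpi$ with $\varpi$ nondegenerate on $H=\ker\xi'\subset\R^5$. A shear reduces $\xi\W\alpha+\tau$ to $\xi\W\alpha|_H+\xi'\W\varpi$, which is definite exactly when $\alpha|_H$ and $\varpi$ span a definite plane for the wedge product. Orienting $H$ by $\varpi^2$, this says that the component of $\alpha|_H$ in $\varpi^\perp\cong\R^{2,3}$ has positive square. Such $\alpha$ form a connected set whose convex hull is the whole space.

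By Theorem \ref{gromov}(2), after adding an exact form to $\psi$, its restriction $\rho$ to the levels is definite and is homotopic to that of $\f$, through definite forms and relative to the boundary. The 2-forms taming a complex structure form a nonempty open convex set. So by (A) and a partition of unity the homotopy lifts to one of $\f$, and we may take its endpoint to be
$$
\f=\psi+dt\W\sum_{j=1}^6A_j,\qquad A_j=k\,dz_j\W Jdz_j .
$$
Here $J=J_\rho$, $J\xi=-\xi\circ J$, and $k\geq0$ is a function supported in the interior of the cube which is large enough on a large enough compact set. Indeed, $\sum dz_j\W Jdz_j$ tames $J$.

{\em Step 3: separating the six terms.} Choose 1-periodic functions $w_1,\dots,w_6$ on $\R$ with mean 1 and disjoint supports, and periodic $U_j$ with $U_j'=1-w_j$. For large $N$,
$$
\psi'=\psi+d\Bigl(N^{-1}\sum U_j(Nt)A_j\Bigr)=\f-dt\W\sum w_j(Nt)A_j+O(N^{-1}).
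$$
On the levels $\psi'=\rho+O(N^{-1})$, so it defines a complex structure $J'=J+O(N^{-1})$. Put $A=k\sum w_j(Nt)\,dz_j\W J'dz_j$. Then $\psi'+dt\W A=\f+O(N^{-1})$. Fixing $N$ large and renaming, we have an admissible pair with
$$
\f=\psi+dt\W A .
$$
At a point where $A\neq0$, the form $dt\W A$ is decomposable and its kernel is a complex 2-plane tangent to the level. Both $\psi$ and $A$ vanish on this kernel.

{\em Step 4: freezing the coefficients.} Take a finite $\Z^6$-periodic partition of unity $\{\chi_i\}$ on $\R^6$, each $\chi_i$ being supported in the interior of a periodic family of disjoint closed cubes. Take new functions $w_i,U_i$ as in Step 3, with the $w_i$ supported modulo $\Z$ in the interiors of disjoint closed subintervals of $(0,1)$. For large $L$ and $N$, put
$$
w=\sum w_i(Nt)\chi_i(Nz/L),\qquad U=N^{-1}\sum U_i(Nt)\chi_i(Nz/L).
$$
Then $dU=(1-w)dt+O(L^{-1})$, so $\psi'=\psi+d(UA)$ satisfies
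\begin{equation}\label{close}
\psi'+w\,dt\W A=\f+O(L^{-1})+O(N^{-1}).
\end{equation}
Fix $L$ large. The support of $w$ lies in the interiors of disjoint closed boxes, which are translates of finitely many fixed boxes scaled by $N^{-1}$.

Let $\mathcal B$ be a box meeting $\supp A$, with center $o$. For large $N$ it lies in the interior of the cube. On $\mathcal B$ the closed form
$$
\psi_o=\psi(o)+dU\W A(o)
$$
differs from $\psi'$ by $O(N^{-1})$. By Lemma \ref{poincare} the difference has a primitive of size $O(N^{-2})$. We multiply it by a cut-off function supported in $\mathcal B$, with differential $O(N)$. This changes $\psi'$ by an exact form of size $O(N^{-1})$ into a form $\psi''$ equal to $\psi_o$ on a smooth compact convex domain $\mathcal B'\subset\mathcal B$ whose interior contains $\mathcal B\cap\supp w$.

Set $\f''=\psi''+w\,dt\W A(o)$ on each such box, and $\f''=\psi''$ elsewhere. By \eqref{close}, $\f''$ is close to $\f$, so $(\psi'',\f'')$ is admissible. If $A(o)=0$, the two forms agree on $\mathcal B$. Otherwise, let $x\colon\R^7\to\R^3$ be a linear map whose kernel is that of $dt\W A(o)$. Both $\psi(o)$ and $A(o)$ vanish on the fibers of $x$, so these are coassociative for $\f''$ in $\mathcal B'$. Over the open convex set $x(\operatorname{int}\mathcal B')$, the map $x$ is a proper submersion on both $\mathcal B'$ and $\partial\mathcal B'$. It is therefore a trivial disc bundle, and $\operatorname{int}\mathcal B'$ is a hole of type $\R^4$.
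\end{proof}

We now attach a handle to every slice of every hole.

\begin{prop}\label{handles}
If $\theta$ is not exact, there is an admissible pair with $\psi=\f$ outside finitely many disjoint holes of type $\R^3\times S^1$, on each of which $\theta$ is not exact.
\end{prop}

\begin{proof}
Start from Proposition \ref{reduction}. In each hole choose product coordinates $(x,y)\in\R^3\times\R^4$ with $\supp b\subset\{|x|<\frac12,\ |y|<1\}$, and let $K=\{|x|\le1,\ |y|\le3\}$. The complement of these disjoint cells is connected, and $\theta$ is not exact on it. Hence a diameter of $K\cap\{x=0\}$ can be completed, by an arc in that complement, to an embedded circle $\Gamma$ with $\int_\Gamma\theta\neq0$. We take the circles belonging to different holes to be disjoint.

By (B), there is a field of coassociative planes along $\Gamma$ which contain $T\Gamma$ and are tangent to $\{x=0\}$ near $K$. Attach to the 4-disc $K\cap\{x=0\}$ a band along $\Gamma$ tangent to these planes, obtaining an oriented 4-manifold $\hat C$. Since $M$ is oriented, the normal coordinates $x$ extend along the band. So a neighborhood of $K\cup\Gamma$ is identified with an open subset of $\R^3\times\hat C$, and we take these neighborhoods disjoint. The form $\psi$ vanishes on the tangent spaces of the slices at all points of $K\cup\Gamma$. The constants in the symbols $O(\cdot)$ below depend only on the choices made so far.

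Let $\eta>0$. Deform the two arcs of $\Gamma$ in $\{x=0,\ 2<|y|<3\}$, within this shell, so that they become much longer than $\eta^{-1}$. For any $\lambda_0\in(0,1)$ there is then a function $\lambda\colon\hat C\to(0,1]$, equal to 1 on $\{|y|\le2\}$ and to $\lambda_0$ outside $\{|y|<3\}$, with $|d\lambda|\le\eta$ at the points of $\Gamma$. Take $\lambda_0\le\eta$ so small that
$$
j(x,y)=(\lambda(y)x,y)
$$
is defined for $|x|\le1$ and $y$ near $\{|y|\le3\}\cup\Gamma$. The pullback $\alpha_x$ of $\psi$ by $j(x,\cdot)$ vanishes on $\{|y|\le2\}$ and is $O(\eta)$ along $\Gamma$. It is therefore $O(\eta)$ on the tube $\Gamma_\delta\subset\hat C$ when $\delta$ is small.

A 3-form pulls back to zero on a curve. So Lemma \ref{poincare}, applied on each slice, gives $\alpha_x=d_\theta\gamma_x$ on $\Gamma_\delta$ with $\gamma_x=O(\eta\delta)$. The formula for $\gamma_x$ shows that it vanishes where $|y|\le1$, that it is smooth in $x$, and that its $x$-derivatives tend uniformly to zero with $\delta$. Using $j$ as a chart, regard $(\gamma_x)$ as a 2-form $\gamma$ without $dx$-components. Let $\chi_1(x)$ be supported in $\{|x|<1\}$ and equal to 1 for $|x|\le\frac12$. Let $\chi_2(y)$ be supported in the interior of $\Gamma_\delta$ and equal to 1 on $\Gamma_{\delta/2}$, with $d\chi_2=O(\delta^{-1})$.

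In $d_\theta(\chi_1\chi_2\gamma)$, the terms containing some $dx_i$ tend to zero with $\delta$. The other terms are $O(\eta)$ in the metric $g_\f$, because $j$ does not change the coordinate $y$. Choose first $\eta$ and then $\delta$ small, and subtract this exact form from both $\psi$ and $\f$. The new pair is admissible and has the same difference $\f-\psi$. Both forms now vanish on $j(\{x\}\times C)$ for $|x|<\frac12$, where
$$
C=\{|y|<1\}\cup\operatorname{int}\Gamma_{\delta/2}\cong\R^3\times S^1 .
$$
Thus $j(\{|x|<\frac12\}\times C)$ is the required hole.
\end{proof}

\section{The existence theorem}\label{existence}

It remains to concentrate $\f-\psi$ near finitely many slices, where Proposition \ref{fill} can be applied.

\begin{teo}\label{main}
Let $M$ be a compact connected 7-manifold without boundary, $\theta$ a closed non-exact 1-form on $M$, and $\mathfrak c\in H^3_\theta(M)$. Then every $G_2$-structure on $M$ is homotopic to a $G_2$-structure $\f$ with
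$$
d\f=-\theta\W\f,\qquad[\f]=\mathfrak c .
$$
\end{teo}

\begin{proof}
Take the pair $(\psi,\f)$ of Proposition \ref{handles}. We treat each hole $B\times C$ separately. After shrinking $B$ and $C$, the product structure and the coassociative slices extend to a neighborhood of the compact set $\bar B\times\bar C$, where $\bar C=D^3\times S^1$. By \eqref{gauge} we may assume that $\theta=ds$ there, with $S^1=\R/\ell\Z$ and $\ell>0$.

Choose oriented orthonormal coframes $f_x$ on the slices, depending smoothly on $x$. By (B) they determine frames of the normal bundles, and hence normal exponential maps $\iota_x(p,y)$, defined for small $p\in\R^3$ and $y\in\bar C$, such that
\begin{equation}\label{normal}
\iota_x^*\f=\sum dp_i\W\omega_i(f_x)+dp_{123}+O(|p|).
\end{equation}
The first component of $\iota_x(p,y)$ is $x+G(x,y)p+O(|p|^2)$ for an invertible matrix $G$. Changing the sign of $x_1$ if necessary, we have $\det G>0$. Moreover $\iota_x^*\theta=ds+dF_x$ with $F_x=O(|p|)$. When we use the coordinates $(p,y)$, we represent a form $\alpha$ by $e^{F_x}\iota_x^*\alpha$. Then the Lee form is again $ds$, and \eqref{normal} still holds.

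{\em Step 1: concentration in thin tubes.} Let $w_0$ be supported in $(\frac12,1)$, with $\int_{\R^3}w_0(|p|)\,dp=1$. Choose $L$ so that all the ellipsoids $G(\{|p|\le4\})$ lie in the cube $(-L/2,L/2)^3$. Let $w(x,y,\xi)$ be $L\Z^3$-periodic in $\xi$ and given on this cube by
$$
w=L^3\,b\,(\det G)^{-1}\,w_0(|G^{-1}\xi|).
$$
Its mean in $\xi$ is $b(x,y)$. Solving the Poisson equation on the torus, we find smooth functions $\mu_i(x,y,\xi)$, periodic in $\xi$ and vanishing where $b$ does, with $\sum\partial\mu_i/\partial\xi_i=b-w$. Put $\mu=\mu_1dx_{23}+\mu_2dx_{31}+\mu_3dx_{12}$ and, for small $r>0$,
\begin{equation}\label{psir}
\psi_r=\psi+d_\theta\bigl(r\,\mu(x,y,x/r)\bigr)=\f-w(x,y,x/r)\,dx_{123}+O(r).
\end{equation}
This form still vanishes on the slices.

For small $r$ the tubes $T_x=\iota_x(\{|p|\le3r\}\times\bar C)$, with $x\in B\cap rL\Z^3$, are disjoint and cover the support of $w(x,y,x/r)$. On $T_x$, equations \eqref{normal} and \eqref{psir} give
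\begin{equation}\label{tube}
\psi_r=\sum dp_i\W\omega_i(f_x)+a_x(|p|/r,y)\,dp_{123}+O(r),
\end{equation}
uniformly in $x$, where $a_x(\varrho,y)=1-L^3b(x,y)w_0(\varrho)$.

{\em Step 2: passing to finitely many models.} Given $\eta>0$, fix a finite $\eta$-dense subset of $B$, independent of $r$. For each of its points $x'$, consider the model of Section \ref{model} with data $(f_{x'},a_{x'})$, and the set $Q$ of Proposition \ref{fill}. Let $\chi(y)$ be compactly supported in $C$ and equal to 1 near the projections of these finitely many sets $Q$.

To each tube $T_x$ assign a model with $|x-x'|\le\eta$. Let $m_r(p,y)=(p/r,y)$, take $\e=r^2$, and put
$$
\beta=r\,m_r^*\beta_\e=\sum p_i\,\omega_i(f_{x'})+r^3m_r^*(q_0\sigma).
$$
On $T_x$ this form and its $y$-derivatives are $O(r)$. Hence $d_\theta\beta$ is given by the right-hand side of \eqref{tube} with $x'$ in place of $x$. Thus $d_\theta\beta-\psi_r$ is $d_\theta$-closed, has size $O(r+\eta)$, and pulls back to zero on $\{p=0\}$. By Lemma \ref{poincare} it equals $d_\theta\gamma$, with $\gamma=O(r(r+\eta))$.

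Let $\zeta$ be a cut-off function equal to 1 on $[0,2]$ and supported in $[0,3)$. Add $d_\theta\bigl(\zeta(|p|/r)\chi(y)\gamma\bigr)$ to $\psi_r$ in each tube, and call the result $\psi'$. Then
$$
\psi'-\psi_r=O(\eta)+o(1)\quad\text{as }r\to0,
$$
where the constant in $O(\eta)$ is independent of $\eta$; the term involving $d\chi$ is part of the $o(1)$. Near $m_r^{-1}(Q)$ we have $\psi'=d_\theta\beta$.

Define $\f'=\psi'+\bigl(1-a_{x'}(|p|/r,y)\bigr)dp_{123}$ in each tube, and $\f'=\psi'$ elsewhere. By \eqref{normal} and \eqref{tube} inside the tubes, and by \eqref{psir} outside, $\f'=\f+O(\eta)+o(1)$. Fix $\eta$ small. For all small $r$ the pair $(\psi',\f')$ is then admissible. The two forms agree outside the sets $m_r^{-1}(Q)$, and near each of these sets
$$
\psi'=r\,m_r^*d_\theta\beta_\e,\qquad \f'=r\,m_r^*\f_\e .
$$

{\em Step 3: filling.} Only finitely many models occur, so Proposition \ref{fill} applies to all of them once $r$ is small. In each tube add $r\,d_\theta m_r^*(\tilde\beta_\e-\beta_\e)$ to $\psi'$. The resulting form represents $\mathfrak c$. By that proposition it is positive everywhere and homotopic to $\f'$, hence to the given $G_2$-structure.
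\end{proof}

\section{Characterization of the compact manifolds}

Throughout this section $M$ is a compact connected 7-manifold without boundary.

\begin{teo}\label{char}
\leavevmode
\begin{enumerate}
\item $M$ has a locally conformal calibrated $G_2$-structure with non-exact Lee form if and only if $M$ is spin and $b_1(M)>0$.
\item $M$ has one with nowhere vanishing Lee form if and only if $M$ is spin and fibers over $S^1$.
\end{enumerate}
In both cases every closed non-exact 1-form $\hat\theta$, in particular every such form with integral periods, is the Lee form of a $d_{\hat\theta}$-exact $G_2$-structure.
\end{teo}

\begin{proof}
A manifold with a $G_2$-structure is spin, and a nowhere vanishing closed 1-form gives a fibration over $S^1$ by Tischler's theorem \cite{Tischler}. Conversely, a spin 7-manifold has a $G_2$-structure, and we apply Theorem \ref{main} with $\mathfrak c=0$. For (2), we take as Lee form the pullback of the length form of $S^1$.
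\end{proof}

Symmetry imposes much stronger restrictions. Recall that an $\SU(3)$-structure on a 6-manifold is a pair $(\omega,\psi_+)$ equal at each point to
$$
(e^{12}+e^{34}+e^{56},\ e^{135}-e^{146}-e^{236}-e^{245})
$$
in some coframe. It is {\em coupled} if $d\omega=c\,\psi_+$ for a nonzero constant $c$. Replacing $\psi_+$ by $-\psi_+$, we may take $c>0$.

\begin{teo}\label{first}
Let $\f$ be a locally conformal calibrated $G_2$-structure on $M$, and let $X$ be a vector field with $\Lie_X\f=0$ and $\theta(X)\not\equiv0$.
\begin{enumerate}
\item $M$ is the mapping torus of an automorphism $\nu$ of a compact connected $\SU(3)$-manifold $(N,\omega,\psi_+)$ satisfying
\begin{equation}\label{su3}
d\omega=\lambda\,\psi_++\alpha\W\omega
\end{equation}
for a positive function $\lambda$ and a 1-form $\alpha$. Moreover $\f=d_\theta\omega$.
\item If $X=\theta^\#$, this $\SU(3)$-structure is coupled.
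\item $M$ is diffeomorphic to the mapping torus of an automorphism of $(N,\omega,\psi_+)$ of finite order. In particular, it is finitely covered by $N\times S^1$.
\end{enumerate}
Conversely, every mapping torus as in {\rm(1)} carries such a pair $(\f,X)$, with $X=\theta^\#$ in the coupled case.
\end{teo}

\begin{proof}
(1) The Lee form is determined by $\f$, so $d(\theta(X))=\Lie_X\theta=0$. Rescale $X$ so that $\theta(X)=1$, and put $\omega=i_X\f$. Cartan's formula gives $\f=d_\theta\omega$, and $i_X\omega=i_Xd\omega=0$.

Approximate $\theta$ by a closed form with rational periods which is positive on $X$, and average it over the closure of the flow of $X$ in the isometry group. After rescaling, we get a closed form with period group $\Z$ whose value on $X$ is a positive constant. It defines a fibration over $S^1$ with connected fiber $N$, and the flow of $X$ permutes the fibers. So $M$ is the mapping torus of a return map $\nu$, and $\omega$ is induced by a $\nu$-invariant form on $N$.

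By \eqref{g2} and the transitivity of $G_2$ on unit vectors, $(|X|^{-1}\omega,\f)$ restricts to an $\SU(3)$-structure on $X^\perp$. Hence so does $(\omega,|X|^{3/2}\f)$. Transfer it to $TN$ by projecting along $X$. The result is $\nu$-invariant, and $d\omega=\f-\theta\W\omega$ becomes \eqref{su3}, with $\lambda=|X|^{-3/2}$ and $\alpha$ corresponding to $-\theta|_{X^\perp}$.

(2) In this case $X^\perp=\ker\theta$, and $|X|$ is constant because $\theta(X)$ is. So $\alpha=0$ and $\lambda$ is constant.

(3) The closure of the group generated by $\nu$ is a compact abelian Lie group of automorphisms, in which the elements of finite order are dense. Hence $\nu$ is isotopic to one of them.

Conversely, on the mapping torus the form $\f=d\omega+dt\W\omega=(dt+\alpha)\W\omega+\lambda\psi_+$ is positive by (A). It has Lee form $dt$ and is preserved by $\partial_t$. In the coupled case, which is \cite[Proposition 3.1]{FFR}, $\theta^\#$ is a constant multiple of $\partial_t$.
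\end{proof}

\begin{ex}
The manifold $(S^1\times S^6)\#(S^1\times S^6)$ has locally conformal calibrated $G_2$-structures with non-exact Lee form. It does not fiber over $S^1$, because a free group of rank two has no finitely generated normal subgroup with quotient $\Z$.
\end{ex}

\begin{ex}
Let $Y$ be the mapping torus of a hyperbolic element of $\mathrm{SL}(2,\Z)$ acting on $T^2$. By Theorem \ref{char}, $Y\times S^4$ has locally conformal calibrated $G_2$-structures with nowhere vanishing Lee form. Every finite index subgroup of $\pi_1(Y)$ has trivial center. So by Theorem \ref{first}(3), none of these structures is of the first kind, and none satisfies $\Lie_{\theta^\#}\f=0$.
\end{ex}

\begin{remark}\label{open}
Two questions are not settled here. First, Lemma \ref{plug} needs a loop on which $\theta$ has nonzero period. Theorem \ref{main} therefore says nothing about closed $G_2$-structures, whose existence is unknown even on $S^7$ \cite{FF}. Second, by Theorem \ref{char} every compact connected spin 6-manifold $N$ is the fiber of a locally conformal calibrated $G_2$-manifold, namely $N\times S^1$. We do not know whether every such $N$ admits a coupled $\SU(3)$-structure.
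\end{remark}

\end{document}
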